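\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\mon}{\mathfrak{m}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\n}{\mathbf{n}}
\DeclareMathOperator{\abs}{abs}
\DeclareMathOperator{\main}{main}
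\DeclareMathOperator{\error}{error}

\begin{document}

\title[Mixed Ratios via the Jacobi--Trudi Determinant]{Mixed Ratios of Characteristic Polynomials via the Jacobi--Trudi Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Riedtmann's asymptotic formula for unitary averages of mixed ratios of characteristic polynomials. It rests on two elementary properties of the Jacobi--Trudi determinant: it can be differentiated row by row, and its top rows can be removed by partial fractions. We recover the main term and all of the error bounds, and we obtain an exponentially small error even when all six sets of variables are present. The first overlap identity and the explicit formula for eigenvalues follow as well.
\end{abstract}

\maketitle

\section{Introduction}

Let $\chi_g(z)=\det(I-zg^{-1})$ be the characteristic polynomial of $g\in U(N)$, and let $dg$ be the Haar probability measure. This paper is about the integrals
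\begin{equation}\label{eq:I}
I_N=\int_{U(N)}\frac{\prod_{\alpha\in\A}\chi_g(\alpha)\prod_{\beta\in\B}\chi_{g^{-1}}(\beta)}{\prod_{\delta\in\D}\chi_g(\delta)\prod_{\gamma\in\C}\chi_{g^{-1}}(\gamma)}
\prod_{\varepsilon\in\E}\frac{\chi_g'(\varepsilon)}{\chi_g(\varepsilon)}\prod_{\varphi\in\F}\frac{\chi_{g^{-1}}'(\varphi)}{\chi_{g^{-1}}(\varphi)}\,dg,
\end{equation}
where $\A,\dots,\F$ are sets of variables of lengths $a,\dots,f$. The central result of Riedtmann's thesis \cite[Section~5.4]{thesis}, which also appears in \cite{mixed}, is a ``recipe'' of the shape
\[
I_N=\main+\error.
\]
The main term is an explicit sum of symmetric functions, and the error is bounded by a series of Schur functions. Four theorems are drawn from the recipe. In each of them $\F=\emptyset$ or $\A=\D=\emptyset$, and the error vanishes or is exponentially small in $N$. We give a simpler proof of all of these statements.
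\begin{itemize}
\item Theorem~\ref{thm:recipe} gives the main term of the recipe under the original hypotheses, with an exact expression for the error. Proposition~\ref{prop:series} is the original bound for it.
\item Theorem~\ref{thm:error} shows that the error is $O(r^NN^{e+2f-1})$ when $\A$ and $\B$ lie in the closed unit disc and $\E$ and $\F$ lie in the disc of radius $r<1$. No set has to be empty.
\item Corollaries~\ref{cor:F} and~\ref{cor:AD} contain the four theorems. The powers of $N$ in the error terms are never larger than the original ones, and usually smaller.
\end{itemize}

The case $\E=\F=\emptyset$ is the ratio theorem. It has been proved by supersymmetry \cite{CFZ}, by orthogonal polynomials \cite{CFS}, by symmetric functions \cite{BG} and by operator theory \cite{BC}. Conrey and Snaith \cite{CS} differentiate it to obtain an exact formula for products of logarithmic derivatives, from which averages of traces are extracted in \cite{traces}. The Jacobi--Trudi identity is applied to averages of products of characteristic polynomials in \cite{Snape}. For the recipe itself we know of no proof other than Riedtmann's.

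\bigskip
We keep the first step of that proof, which goes back to Bump and Gamburd \cite{BG}: expand the integrand in Schur functions and use orthogonality. The cut-off that separates the main term from the error is Riedtmann's. What follows is different, because we index Schur functions by arbitrary integer sequences and do not sort these into partitions while computing the main term. This has three effects.
\begin{itemize}
\item Logarithmic derivatives act by the product rule on the rows of a determinant (Lemma~\ref{lem:product}). Ribbons, their heights and the variants of the Murnaghan--Nakayama rule are not needed. Nor are the commutation relations for power sum operators, since the main term is a single inner product.
\item The sum over subsets of $\A\cup\B^{-1}$ comes from one partial fraction expansion (Lemma~\ref{lem:rows}). This replaces the determinantal formula of Moens and Van der Jeugt \cite{MV}, the index of a partition, the first overlap identity and the Berele--Regev factorization.
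\item All exponential error bounds come from one count (Lemma~\ref{lem:count}) and one size estimate (Lemma~\ref{lem:size}). The Littlewood--Richardson rule is not needed.
\end{itemize}
We quote only the textbook facts listed in Section~\ref{sec:background}.

\subsection{Structure of this paper}
Section~\ref{sec:background} fixes notation. Section~\ref{sec:JT} proves the two properties of the Jacobi--Trudi determinant. The recipe and its error bounds are proved in Section~\ref{sec:averages}, and Section~\ref{sec:explicit} deduces the explicit formula for eigenvalues.

\section{Background and notation}\label{sec:background}

\subsection{Sequences and partitions}
A set of variables $\X$ is a finite sequence of complex numbers. We write $l(\X)$ for its length, $\e(\X)$ for the product of its elements, and $\abs(\X)\le r$ if all of them have modulus at most $r$. We put
\[
\Delta(\X)=\prod_{i<j}(x_i-x_j),\qquad \Delta(\X;\Y)=\prod_{x\in\X,\,y\in\Y}(x-y).
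\]
The sum of a sequence of integers $\sigma$ is $|\sigma|$, and $(\sigma,\tau)$ denotes concatenation. The sequence $\langle N^b\rangle$ consists of $b$ entries equal to $N$, and $(N^b,\pi)$ is short for $(\langle N^b\rangle,\pi)$. For partitions, $\lambda'$ is the conjugate, $\lambda\cup\mu$ is the sorted union of the parts, and $z_\lambda=\prod_i i^{k_i}k_i!$ if $\lambda$ has $k_i$ parts equal to $i$. The \emph{rank} of $\lambda$ is the number of indices $i$ with $\lambda_i\ge i$.

We use the language of the abacus \cite{JK}. The \emph{beads} of an integer sequence $\sigma$, padded with zeros, are the numbers $\sigma_i-i$ for $i\ge1$. The beads of a partition $\lambda$ are distinct, and the remaining integers are its \emph{holes}. For large $l$, exactly $l$ beads are at least $-l$, and all smaller integers are beads. Hence:
\begin{itemize}
\item if $\lambda_1\le N$, then exactly $N$ holes are smaller than $N$;
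\item the rank of $\lambda$ is the number of non-negative beads, and also the number of negative holes.
\end{itemize}

\subsection{Symmetric functions}
The following facts can be found in \cite[Sections I.2--I.5]{Mac}. Let $\p_k$, $\h_k$, $\mon_\lambda$ and $\s_\lambda$ be the power sum, complete, monomial and Schur functions, with $\h_0=1$ and $\h_k=0$ for $k<0$. For a sequence $\m$ of positive integers, $\p_\m=\prod_i\p_{m_i}$. The Hall inner product, which we take to be bilinear, satisfies $\langle\s_\lambda,\s_\mu\rangle=\delta_{\lambda\mu}$ and $\langle\p_\lambda,\p_\mu\rangle=z_\lambda\delta_{\lambda\mu}$. The adjoint of multiplication by $\p_k$ is the derivation $\p_k^\perp=k\,\partial/\partial\p_k$, and $\p_k^\perp\h_j=\h_{j-k}$.

For any integer sequence $\sigma$ of length $l$, the Jacobi--Trudi determinant is
\[
\s_\sigma=\det(\h_{\sigma_i-i+j})_{1\le i,j\le l}.
\]
It is the Schur function if $\sigma$ is a partition, and appending zeros to $\sigma$ does not change it. It vanishes if two beads of $\sigma$ coincide. Otherwise, sorting the rows gives $\s_\sigma=\pm\s_\lambda$, where $\lambda$ is the partition with the same beads. If $l(\X)=l\ge l(\lambda)$, then $\s_\lambda(\X)=\det(x_j^{\lambda_i+l-i})/\Delta(\X)$. If $l(\X)<l(\lambda)$, then $\s_\lambda(\X)=0$.

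We write $u[\X-\Y]$ for the value of a symmetric function $u$ at $\p_k=\p_k(\X)-\p_k(\Y)$. Round brackets always mean ordinary evaluation. Then
\begin{equation}\label{eq:h}
\sum_k\h_k[\X-\Y]z^k=\frac{\prod_{y\in\Y}(1-yz)}{\prod_{x\in\X}(1-xz)},\qquad \s_\lambda[-\Y]=\s_{\lambda'}(-\Y).
\end{equation}
The Cauchy identity reads
\begin{equation}\label{eq:cauchy}
\Omega_{\X-\Y}:=\exp\sum_{k\ge1}\frac{\p_k[\X-\Y]\,\p_k}{k}=\sum_\lambda\s_\lambda[\X-\Y]\,\s_\lambda=\sum_\lambda z_\lambda^{-1}\p_\lambda[\X-\Y]\,\p_\lambda ,
\end{equation}
so that $\langle u,\Omega_{\X-\Y}\rangle=u[\X-\Y]$. Such series, and their inner products, are summed degree by degree.

Schur polynomials have non-negative coefficients. Their sum over all partitions is $\prod_i(1-x_i)^{-1}\prod_{i<j}(1-x_ix_j)^{-1}$, and $\s_\lambda(1,\dots,1)=\prod_{i<j}(\lambda_i-\lambda_j+j-i)/(j-i)$. If $l(\C)=c$ and $\abs(\C)\le R<1$, it follows that
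\begin{equation}\label{eq:sumC}
\sum_\kappa|\s_\kappa[-\C]|\le(1-R)^{-c(c+1)/2},\qquad\text{and}\quad\s_\kappa[-\C]=0\ \text{ unless }\kappa_1\le c.
\end{equation}

\subsection{Symmetric functions on the unitary group}
Let $\R(g)$ be the multiset of eigenvalues of $g\in U(N)$, and put $u^g=u[-\R(g)]$. The minus sign removes all signs from our formulas. For $\abs(\Y)<1$ and $|z|<1$,
\begin{equation}\label{eq:char}
\frac{\prod_{x\in\X}\chi_{g^{-1}}(x)}{\prod_{y\in\Y}\chi_{g^{-1}}(y)}=\Omega_{\X-\Y}^{\,g},\qquad
\frac{\chi_{g^{-1}}'(z)}{\chi_{g^{-1}}(z)}=\sum_{k\ge1}z^{k-1}\p_k^g,
\end{equation}
and both series converge uniformly in $g$. Since $\s_\pi^g=\s_{\pi'}(-\R(g))$, we have $\s_\pi^g=0$ if $\pi_1>N$. For $\pi_1\le N$, the quotient formula above and Schur orthogonality \cite{Bump} give
\begin{equation}\label{eq:ortho}
\det(-g)^b\,\s_\pi^g=\s_{(N^b,\pi)}^g,\qquad\int_{U(N)}\s_\pi^g\,\s_\lambda^{g^{-1}}\,dg=\delta_{\pi\lambda}.
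\end{equation}
In particular, for fixed $N$, $\X$ and $\Y$ with $\abs(\Y)<1$, the numbers $\s_\lambda[\X-\Y]$ with $\lambda_1\le N$ are bounded. Indeed, they are the coefficients of a continuous function in an orthonormal system.

\section{On the Jacobi--Trudi determinant}\label{sec:JT}

The first property is classical. For partitions it is the Murnaghan--Nakayama rule, but we also use it before the rows have been sorted.

\begin{lem}[product rule]\label{lem:product}
For any integer sequence $\sigma$ of length $l$ and any $k\ge1$,
\[
\p_k^\perp\s_\sigma=\sum_{i=1}^l\s_{(\sigma_1,\dots,\sigma_i-k,\dots,\sigma_l)}.
\]
In particular, if $\lambda$ is a partition, then $\p_k^\perp\s_\lambda$ has one term $\pm\s_\mu$ for each way of moving a bead of $\lambda$ down by $k$ into a hole. Each such $\mu$ is contained in $\lambda$.
\end{lem}

\begin{proof}
Apply the derivation $\p_k^\perp$ to one row at a time. For the last claim, lowering a bead cannot increase the $i$-th largest bead.
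\end{proof}

\begin{lem}[removing rows]\label{lem:rows}
Let $\X$ consist of $a+b$ distinct variables and let $l(\D)=d$. Let $\sigma$ and $\tau$ be integer sequences, where $\sigma$ has length $b$ and $\sigma_i+a+b-d-i\ge0$ for all $i\le b$. Then
\[
\s_{(\sigma,\tau)}[\X-\D]=\sum_{\calS,\T}\frac{\Delta(\calS;\D)}{\Delta(\calS;\T)}\,
\frac{\det\big(x^{\sigma_i+a+b-d-i}\big)_{i\le b,\,x\in\calS}}{\Delta(\calS)}\;\s_\tau[\T-\D].
\]
Here and below, the sum runs over the ways to split $\X$ into subsequences $\calS$ and $\T$ of lengths $b$ and $a$.
\end{lem}

\begin{proof}
First let $b=1$. By \eqref{eq:h}, for every integer $j$ the number $\h_j[\X-\D]$ is the sum of all finite residues of the rational function $z^{j+a-d}\Delta(z;\D)/\Delta(z;\X)$. If $j+a-d\ge0$, its poles lie in $\X$, so
\[
\h_j[\X-\D]=\sum_{x\in\X}c_x\,x^{j+a-d},\qquad c_x=\frac{\Delta(x;\D)}{\Delta(x;\X\setminus x)}.
\]
The first row of $\s_{(\sigma,\tau)}[\X-\D]$ is therefore $\sum_xc_x\,x^{\sigma_1+a-d}\,(1,x,x^2,\dots)$. Expand by linearity. In the determinant with first row $(1,x,x^2,\dots)$, subtract from each column $x$ times its left neighbour, working from right to left. The first row becomes $(1,0,0,\dots)$. Since
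\[
\h_j[\X-\D]-x\,\h_{j-1}[\X-\D]=\h_j[(\X\setminus x)-\D],
\]
the complementary minor is $\s_\tau[(\X\setminus x)-\D]$. This is the case $b=1$.

In general, remove the first $b$ rows in turn, using the case just proved with $a+b-i$ in place of $a$ at step $i$. We obtain the sum of
\[
\frac{\Delta(\calS;\D)}{\Delta(\calS;\T)}\,\frac{\prod_ix_i^{\sigma_i+a+b-d-i}}{\prod_{i<j}(x_i-x_j)}\;\s_\tau[\T-\D]
\]
over all ordered choices $\calS=(x_1,\dots,x_b)$ of distinct elements of $\X$. Summing over the orderings of a given subset produces the determinant.
\end{proof}

Identities of this kind are known as push-forward formulas for Grassmann bundles \cite{JLP,Pra88,Pra15}, and the column operation is a standard device \cite{Las}.

\begin{rem}[first overlap identity]
Although we do not need it, Lemma~\ref{lem:rows} contains the first overlap identity \cite[Section~4.3]{thesis} in full. We use the terminology found there. Let $k$ be the $(d,a+b)$-index of $\lambda$, so that $\lambda_{a+b-k}\ge d-k$. Suppose that the first $a+b-k$ parts of $\lambda$ form the $(b,a-k)$-overlap of $\mu$ and $\nu$, with sign $\epsilon$. By definition this gives $\s_{(\sigma,\tau)}=\epsilon\,\s_\lambda$, where
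\[
\sigma=(\mu_i-a+k)_{i\le b},\qquad\tau=(\nu_1,\dots,\nu_{a-k},\lambda_{a+b-k+1},\dots).
\]
The exponents in the lemma are $(\mu_i+b-i)+k-d\ge\lambda_{a+b-k}+k-d\ge0$. Apply the lemma once to $(\sigma,\tau)$ and $\X$, and once to $\mu+\langle k^b\rangle$ and $\calS$. The same determinant occurs both times, so
\[
\s_\lambda[\X-\D]=\epsilon\sum_{\calS,\T}\frac{\s_{\mu+\langle k^b\rangle}[\calS-\D]\;\s_\tau[\T-\D]}{\Delta(\calS;\T)}.
\]
This is the identity, because $LS_\lambda(-\X;\D)=(-1)^{|\lambda|}\s_\lambda[\X-\D]$. The second overlap identity plays no role in the recipe, and we do not treat it.
\end{rem}

\section{Averages of mixed ratios}\label{sec:averages}

Throughout this section $\A,\dots,\F$ are sets of non-zero variables of lengths $a,\dots,f$, with
\[
\abs(\C),\abs(\D)\le R<1\qquad\text{and}\qquad\abs(\E),\abs(\F)<1.
\]
We put $\X=\A\cup\B^{-1}$. The letters $\m$ and $\n$ denote sequences of $e$ and $f$ positive integers. We write $m=|\m|$, $n=|\n|$ and $\E^{\m-1}=\prod_i\varepsilon_i^{m_i-1}$, and similarly $\F^{\n-1}$. The \emph{deficit} of an integer sequence $\sigma$ is
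\[
q(\sigma)=\sum_{i=1}^b(N-\sigma_i).
\]
Finally, for partitions $\kappa$ and $\lambda$ we define the integer
\[
K_{\m,\n}(\kappa,\lambda)=\sum_{\pi:\,\pi_1\le N}\big\langle\s_\kappa,\p_\n^\perp\s_\pi\big\rangle\,\big\langle\s_\lambda,\p_\m^\perp\s_{(N^b,\pi)}\big\rangle .
\]

\subsection{Two estimates for the error term}

\begin{lem}[counting]\label{lem:count}
Let $\kappa_1\le c$ and put $k=b+c+f$. Then
\[
|K_{\m,\n}(\kappa,\lambda)|\le N^{(e+f-1)^+}\qquad\text{and}\qquad\sum_\lambda|K_{\m,\n}(\kappa,\lambda)|\le N^f(2k)^e,
\]
where $x^+=\max\{x,0\}$. If $K_{\m,\n}(\kappa,\lambda)\ne0$, then $\lambda_1\le N$ and $\lambda$ has rank at most $k$. Moreover, some partition $\pi$ then contains both $\kappa$ and $\mu=(\lambda_{b+1},\lambda_{b+2},\dots)$, and satisfies
\begin{equation}\label{eq:sizes}
|\pi|=|\kappa|+n=|\mu|+m-q(\lambda).
\end{equation}
In particular, $0\le q(\lambda)\le m$.
\end{lem}

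\begin{proof}
By Lemma~\ref{lem:product}, $K_{\m,\n}(\kappa,\lambda)$ is a signed count of paths of the following kind. We make $f$ upward bead moves from $\kappa$ to some $\pi$, pass to $(N^b,\pi)$, and make $e$ downward moves to $\lambda$. The lengths of the moves are prescribed, and all partitions on the path have first part at most $N$. Thus $\kappa\subset\pi$ and $\lambda\subset(N^b,\pi)$, and comparing sizes gives \eqref{eq:sizes}.

A move is determined by the hole that it fills, so there are at most $N$ choices for each. The last move is determined by $\lambda$. This gives the first bound.

The rank of $\kappa$ is at most $c$. An upward move raises the rank by at most $1$, the $b$ new parts raise it by at most $b$, and a downward move does not raise it. So the rank never exceeds $k$. A downward move starts at a non-negative bead or ends in a negative hole, so there are at most $2k$ choices for it. This gives the second bound.
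\end{proof}

\begin{lem}[size]\label{lem:size}
Let $\abs(\B)\le v\le1$, and let $\lambda$ be a partition of rank at most $k$ with $\lambda_1\le N$.
\begin{enumerate}
\item If $\abs(\A)\le1$ and the elements of $\X$ are distinct, then $\e(\B)^N\s_\lambda[\X-\D]=O\big(v^{q(\lambda)}\big)$, with a constant that depends only on $\X$, $R$, $k$ and $d$.
\item In any case, $\big|\e(\B)^N\s_\lambda(\B^{-1})\big|\le(N+1)^{b(b-1)/2}\,v^{q(\lambda)}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Taylor's formula in the variables $\p_j$, the number $\s_\lambda[\X-\D]$ is the value at $\X$ of
\[
\exp\Big(-\sum_{j\ge1}\frac{\p_j(\D)}{j}\,\p_j^\perp\Big)\s_\lambda=\sum_{\eta\subset\lambda}c_\eta\,\s_\eta .
\]
Give the span of the $\s_\eta$ with $\eta\subset\lambda$ the $\ell^1$-norm. As there are at most $2k$ downward moves of a given length, each $\p_j^\perp$ has norm at most $2k$. Hence $\sum_\eta|c_\eta|\le\exp(2kd\sum_jR^j/j)=(1-R)^{-2kd}$.

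Now order $\X$ by decreasing modulus, with the elements of $\B^{-1}$ first. If $l(\eta)\le a+b$, no term of $\det(x_j^{\eta_i+a+b-i})$ is larger in modulus than the diagonal one. Therefore
\[
\big|\e(\B)^N\s_\eta(\X)\big|\le C_\X\prod_{i\le b}|x_i|^{\eta_i-N}\le C_\X\,v^{q(\eta)}\le C_\X\,v^{q(\lambda)}.
\]

(2) We may assume that $l(\lambda)\le b$. Then $\e(\B)^N\s_\lambda(\B^{-1})$ is a sum of $\s_\lambda(1,\dots,1)\le(N+1)^{b(b-1)/2}$ monomials in $\B$, each with non-negative exponents and of degree $q(\lambda)$.
\end{proof}

\subsection{The recipe}

Below, $G$ and $H$ run over the pairs of complementary subsets of $\{1,\dots,e\}$, and $\m_G$, $\m_H$ are the corresponding subsequences of $\m$.

\begin{thm}[recipe]\label{thm:recipe}
Suppose that the elements of $\X$ are distinct and that $d\le a$. If $\E=\emptyset$, it is enough that $d\le N+a$. Then $I_N=\main+\error$, where
\begin{multline}\label{eq:main}
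\main=\e(\B)^N\sum_{\calS,\T}\e(\calS)^{N+a-d}\,\frac{\Delta(\calS;\D)}{\Delta(\calS;\T)}\\
\times\sum_{G,H}\ \sum_{\substack{\m,\n:\\|\m_H|+n\le N-c}}\E^{\m-1}\F^{\n-1}\,\p_{\m_H}(\calS^{-1})\,\big\langle\p_\n\Omega_{-\C},\,\p_{\m_G}\Omega_{\T-\D}\big\rangle
\end{multline}
and
\begin{equation}\label{eq:error}
\error=\e(\B)^N\sum_{\m,\n}\E^{\m-1}\F^{\n-1}\sum_{\substack{\kappa,\lambda:\\q(\lambda)+n>N-c}}K_{\m,\n}(\kappa,\lambda)\,\s_\kappa[-\C]\,\s_\lambda[\X-\D].
\end{equation}
\end{thm}

\begin{proof}
We have $\chi_{g^{-1}}(\beta)=\beta^N\det(-g)\,\chi_g(\beta^{-1})$. By \eqref{eq:char}, the integrand in \eqref{eq:I} is thus
\[
\e(\B)^N\sum_{\m,\n}\E^{\m-1}\F^{\n-1}\det(-g)^b\,(\p_\n\Omega_{-\C})^g\,(\p_\m\Omega_{\X-\D})^{g^{-1}}.
\]
Expand the last two factors in Schur functions and integrate by \eqref{eq:ortho}:
\begin{equation}\label{eq:expansion}
I_N=\e(\B)^N\sum_{\m,\n}\E^{\m-1}\F^{\n-1}\sum_{\pi:\,\pi_1\le N}\big\langle\p_\n\Omega_{-\C},\s_\pi\big\rangle\,\big(\p_\m^\perp\s_{(N^b,\pi)}\big)[\X-\D].
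\end{equation}
If we write $\Omega_{-\C}$ in terms of the $\s_\kappa$ and $\p_\m^\perp\s_{(N^b,\pi)}$ in terms of the $\s_\lambda$, this becomes \eqref{eq:error} without the condition on $q(\lambda)$. The series converges absolutely, by \eqref{eq:sumC}, the path count in Lemma~\ref{lem:count} and the observation after \eqref{eq:ortho}. It remains to show that the terms with $q(\lambda)+n\le N-c$ add up to \eqref{eq:main}.

Fix $\m$, $\n$ and $\pi$ with $\langle\p_\n\Omega_{-\C},\s_\pi\rangle\ne0$. Then $\pi$ arises by adding $n$ boxes to some $\kappa$ with $\kappa_1\le c$, so
\begin{equation}\label{eq:narrow}
\pi_1\le c+n.
\end{equation}
By Lemma~\ref{lem:product}, $\p_\m^\perp\s_{(N^b,\pi)}$ is the sum of $\s_{(\sigma,\tau)}$ over all ways of subtracting each $m_i$ from one entry of $(N^b,\pi)$. Here $\sigma$ denotes the first $b$ entries of the result. Let $H$ be the set of those $i$ for which $m_i$ is subtracted from one of the first $b$ entries, so that $q(\sigma)=|\m_H|$.

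The cut-off can be tested before sorting. More precisely, if $\s_{(\sigma,\tau)}=\pm\s_\lambda$, then
\[
q(\lambda)\le N-c-n\quad\Longleftrightarrow\quad q(\sigma)\le N-c-n.
\]
Indeed, by \eqref{eq:narrow} all beads of $(\sigma,\tau)$ after the first $b$ are smaller than $c+n-b$. Suppose that one of $\sigma$ and $\lambda$ has deficit at most $N-c-n$. None of its entries exceeds $N$, so its first $b$ entries are at least $c+n$, and its first $b$ beads are at least $c+n-b$. In either case $(\sigma,\tau)$ and $\lambda$ have the same first $b$ beads up to order, whence $q(\sigma)=q(\lambda)$.

We therefore have to sum the terms $\s_{(\sigma,\tau)}[\X-\D]$ with $|\m_H|+n\le N-c$. In each of them $\sigma_i\ge0$, and $\sigma_i=N$ if $\E=\emptyset$, so Lemma~\ref{lem:rows} applies. Fix $H$ and its complement $G$. The determinant in that lemma depends only on where the $m_i$ with $i\in H$ are placed. Summed over these placements, it gives
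\[
\p_{\m_H}(\calS^{-1})\,\det\big(x^{N+a+b-d-i}\big)_{i\le b,\,x\in\calS}=\p_{\m_H}(\calS^{-1})\,\e(\calS)^{N+a-d}\,\Delta(\calS),
\]
as one sees from the Leibniz formula. Summed over the placements of the other $m_i$, the factor $\s_\tau$ gives $\p_{\m_G}^\perp\s_\pi$. Finally, $c+n\le N$, so \eqref{eq:narrow} makes the condition $\pi_1\le N$ in \eqref{eq:expansion} automatic. The sum over $\pi$ is thus
\[
\sum_\pi\big\langle\p_\n\Omega_{-\C},\s_\pi\big\rangle\,\big(\p_{\m_G}^\perp\s_\pi\big)[\T-\D]=\big\langle\p_\n\Omega_{-\C},\,\p_{\m_G}\Omega_{\T-\D}\big\rangle,
\]
and we arrive at \eqref{eq:main}.
\end{proof}

\begin{rem}[the original form of the main term]
Sort $\m_H$, $\m_G$ and $\n$ into partitions $\theta$, $\psi$ and $\omega$. The power sum form of \eqref{eq:cauchy} gives
\begin{equation}\label{eq:pairing}
\big\langle\p_\omega\Omega_{-\C},\,\p_\psi\Omega_{\T-\D}\big\rangle=\sum_{\substack{\lambda,\xi:\\\omega\cup\xi=\psi\cup\lambda}}\frac{z_{\psi\cup\lambda}}{z_\lambda z_\xi}\,\p_\lambda[\T-\D]\,\p_\xi[-\C].
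\end{equation}
Put $\E'=\E_G$ and $\E''=\E_H$, and let $\theta-1$ be $\theta$ with each part lowered by one. Then \eqref{eq:main} becomes
\begin{align*}
&\e(-\B)^N\sum_{\calS,\T}\e(-\calS)^{N+a-d}\,\frac{\Delta(\D;\calS)}{\Delta(\T;\calS)}\,(-1)^{e+f}\sum_{\E',\E''}\ \sum_{\substack{\theta,\psi,\omega:\\|\theta|+|\omega|\le N-c}}\mon_{\theta-1}(-\E'')\,\p_\theta(-\calS^{-1})\\
&\qquad\times\mon_{\psi-1}(\E')\,\mon_{\omega-1}(\F)\sum_{\substack{\lambda,\xi:\\\omega\cup\xi=\psi\cup\lambda}}\frac{z_{\psi\cup\lambda}}{z_\lambda z_\xi}\,\p_\lambda[\D-\T]\,\p_\xi(\C),
\end{align*}
where $\theta$, $\psi$ and $\omega$ have lengths $l(\E'')$, $l(\E')$ and $f$. To check the signs, note that those in front of $(-1)^{e+f}$ cancel, that the two factors involving $\theta$ contribute $(-1)^{l(\theta)}$, and that the last sum contributes $(-1)^{l(\lambda)+l(\xi)}=(-1)^{l(\psi)+f}$. This is the main term of \cite[Section~5.4.2]{thesis}, where $z_{\psi\cup\lambda}/z_\xi$ is written out in terms of multiplicities.
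\end{rem}

\begin{prop}[the original error bound]\label{prop:series}
If the elements of $\X$ are distinct and $d\le a$, then
\[
|\error|\le C\,N^{(e+f-1)^+}|\e(\B)|^N\sum_{\m,\n}\big|\E^{\m-1}\F^{\n-1}\big|\sum_{\calS,\T}\ \sum_{\kappa,\mu,\nu}\big|\s_\nu(\calS)\,\s_\mu[\T-\D]\,\s_\kappa[-\C]\big|,
\]
where $C$ depends only on $\X$, $b$ and $d$. The last sum is restricted to $\nu\subset\langle N^b\rangle$ with $q(\nu)+n>N-c$, and to $\kappa$ and $\mu$ such that some partition arises both by adding $n$ boxes to $\kappa$ and by adding $m-q(\nu)$ boxes to $\mu$.
\end{prop}

\begin{proof}
In \eqref{eq:error}, write $\lambda=(\nu,\mu)$, where $\nu$ consists of the first $b$ parts. Apply Lemma~\ref{lem:rows}, whose determinant is $\Delta(\calS)\,\e(\calS)^{a-d}\s_\nu(\calS)$. Then use the first bound of Lemma~\ref{lem:count}, together with \eqref{eq:sizes}.
\end{proof}

The bound in \cite{thesis} is this one, written with conjugate partitions, except that it counts each term once for every decomposition $\m=\mathbf q+\mathbf p$ into non-negative sequences with $|\mathbf q|=q(\nu)$. There is always at least one such decomposition.

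\subsection{The results}

\begin{thm}[exponentially small error]\label{thm:error}
In Theorem~\ref{thm:recipe}, suppose that $\abs(\A),\abs(\B)\le1$ and that $\abs(\E),\abs(\F)\le r$, where $0<r<1$.
\begin{enumerate}
\item We have $\error=O\big(r^NN^{e+2f-1}\big)$.
\item If $\F=\emptyset$ and $\abs(\B)\le r$, then $\error=O\big(r^{2N}N^{e-1}\big)$.
\item If $\A=\D=\emptyset$ and $\abs(\B)\le r$, then $I_N-\main=O\big(r^{2N}N^{e+2f+b(b-1)/2}\big)$, even if $\B$ has repeated elements.
\end{enumerate}
The constants depend only on $r$, $R$ and the six lengths, and in (1) and (2) also on $\X$.
\end{thm}

\begin{proof}
Put $L=N-c+1$ and $t=m+n$. By Lemma~\ref{lem:count}, each non-zero term of \eqref{eq:error} has $t\ge q(\lambda)+n\ge L$. At most $(t+1)^{e+f-1}$ pairs $(\m,\n)$ have a given value of $t$. Let $M_t$ be a bound for $|\e(\B)^N\s_\lambda[\X-\D]|$ in the corresponding non-zero terms. By \eqref{eq:sumC} and the second bound of Lemma~\ref{lem:count},
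\[
\error=O\Big(N^f\sum_{t\ge L^+}(t+1)^{e+f-1}\,r^tM_t\Big).
\]
For (1), Lemma~\ref{lem:size}(1) with $v=1$ gives $M_t=O(1)$. For (2) we have $n=0$ and hence $q(\lambda)\ge L$, so the same lemma with $v=r$ gives $M_t=O(r^L)$.

For (3), $\s_\lambda(\B^{-1})$ vanishes unless $\mu=\emptyset$ in \eqref{eq:sizes}. In that case $m\ge q(\lambda)+n$, so $t+q(\lambda)\ge2L$. Lemma~\ref{lem:size}(2) now gives
\[
r^tM_t\le(N+1)^{b(b-1)/2}\,r^{\max\{t,2L\}},
\]
and the bound follows. Its constant does not depend on $\B$. Since $\calS=\B^{-1}$ and $\T=\emptyset$ in \eqref{eq:main}, both $I_N$ and the main term are continuous in $\B$, so repeated elements are allowed.
\end{proof}

\begin{cor}[ratios, and the case $\F=\emptyset$]\label{cor:F}
If $\F=\emptyset$ in Theorem~\ref{thm:recipe}, then
\begin{multline*}
\main=\e(\B)^N\sum_{\calS,\T}\e(\calS)^{N+a-d}\,\frac{\Delta(\calS;\D)}{\Delta(\calS;\T)}\prod_{\gamma\in\C}\frac{\prod_{y\in\T}(1-\gamma y)}{\prod_{\delta\in\D}(1-\gamma\delta)}\\
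\times\sum_{G,H}\ \sum_{\m:\,|\m_H|\le N-c}\E^{\m-1}\,\p_{\m_H}(\calS^{-1})\,\p_{\m_G}[-\C].
\end{multline*}
If also $\E=\emptyset$ and $c\le N$, then the second line equals $1$ and the error vanishes.
\end{cor}

\begin{proof}
The inner product in \eqref{eq:main} is $\p_{\m_G}[-\C]\,\Omega_{\T-\D}[-\C]$, and the second factor is the product over $\gamma$. If $\E=\emptyset$, then $q(\lambda)=0$ by Lemma~\ref{lem:count}, so \eqref{eq:error} has no terms when $c\le N$.
\end{proof}

\begin{cor}[the case $\A=\D=\emptyset$, and logarithmic derivatives]\label{cor:AD}
Let $\A=\D=\emptyset$, $\abs(\B)\le1$ and $\abs(\E),\abs(\F)\le r$, where $0<r<1$. Then $I_N$ equals
\[
\sum_{G,H}\sum_{\m,\n}\E^{\m-1}\F^{\n-1}\,\p_{\m_H}(\B)\,\big\langle\p_\n\Omega_{-\C},\p_{\m_G}\big\rangle,
\]
with no cut-off, up to an error as in Theorem~\ref{thm:error}(1) if the elements of $\B$ are distinct, and as in Theorem~\ref{thm:error}(3) if $\abs(\B)\le r$. In particular, if also $\B=\C=\emptyset$, then
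\begin{equation}\label{eq:logder}
I_N=\delta_{ef}\sum_{\lambda:\,l(\lambda)=e}z_\lambda\,\mon_{\lambda-1}(\E)\,\mon_{\lambda-1}(\F)+O\big(r^{2N}N^{e+2f}\big).
\end{equation}
\end{cor}

\begin{proof}
We must bound the terms that the cut-off in \eqref{eq:main} omits. In these, $q=|\m_H|$ satisfies $q+n\ge L$, with $L$ and $t$ as above. By \eqref{eq:pairing}, the inner product is $z_\psi z_\xi^{-1}\p_\xi[-\C]$ if $\psi=\omega\cup\xi$ for some $\xi$, and zero otherwise. In the first case $|\m_G|\ge n$, so again $t\ge L$ and $t+q\ge2L$. Also $z_\psi/z_\xi\le e!\,n_1\cdots n_f$. If $\abs(\B)\le v\le1$, each omitted term is therefore $O\big((t+1)^fr^tv^q\big)$. Summing as in the preceding proof gives $O(r^NN^{e+2f-1})$ for $v=1$ and $O(r^{2N}N^{e+2f})$ for $v=r$. If $\B=\C=\emptyset$, only $H=\emptyset$ and $\psi=\omega$ contribute, which gives \eqref{eq:logder}.
\end{proof}

After sorting $\m_H$, $\m_G$ and $\n$, the two corollaries and Theorem~\ref{thm:error} give the four theorems of \cite[Section~5.4.3]{thesis}. The exponent of $N$ there is $(b-1)^++2(e-1)^+\ge e-1$ when $\F=\emptyset$. When $\A=\D=\emptyset$ it is
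\[
(b-1)^++(e-1)^++(f-1)^++(e+f-1)^++2\ \ge\ e+2f,
\]
with a further $b^2$ in the bound of order $r^{2N}$.

\section{From logarithmic derivatives to sums over eigenvalues}\label{sec:explicit}

For completeness we derive the two applications given in \cite[Section~5.5]{thesis}. The arguments in this section are Riedtmann's, and only the error terms are new. Let $\rho_1,\dots,\rho_N$ be the eigenvalues of $g$. The completed characteristic polynomial $\Lambda_g(z)=\det(-g)^{1/2}z^{-N/2}\chi_g(z)$ enters only through
\[
D_g(z)=z\frac{\Lambda_g'(z)}{\Lambda_g(z)}=-\frac N2+z\frac{\chi_g'(z)}{\chi_g(z)}=\sum_{j=1}^N\Big(\frac{z}{z-\rho_j}-\frac12\Big).
\]
The last expression shows that $D_g(z^{-1})=-D_{g^{-1}}(z)$.

\begin{cor}[completed logarithmic derivatives]\label{cor:completed}
If $0<\abs(\E),\abs(\F)\le r<1$, then
\[
\int_{U(N)}\prod_{\varepsilon\in\E}D_g(\varepsilon)\prod_{\varphi\in\F}D_{g^{-1}}(\varphi)\,dg=\sum_\lambda\Big(-\frac N2\Big)^{e+f-2l(\lambda)}z_\lambda\,\mon_\lambda(\E)\,\mon_\lambda(\F)+O_{r,e,f}\big(r^{2N}N^{e+2f}\big).
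\]
\end{cor}

\begin{proof}
Multiply out, and apply \eqref{eq:logder} to each pair of subsequences $\E'\subset\E$ and $\F'\subset\F$. The pair contributes $O\big(r^{2N}N^{e+f+l(\F')}\big)$ to the error. For the main term, note that $\mon_\lambda(\E)$ is the sum of $\e(\E')\,\mon_{\lambda-1}(\E')$ over all $\E'$ of length $l(\lambda)$.
\end{proof}

\begin{cor}[explicit formula]
Let $0<r<1$, and let $\Phi(z_1,\dots,z_n)$ be symmetric and holomorphic on the set where $r\le|z_j|\le r^{-1}$ for all $j$. With $w_j=r\exp(-\mathrm{i}t_j)$,
\begin{align*}
&\int_{U(N)}\sum_{1\le j_1,\dots,j_n\le N}\Phi(\rho_{j_1},\dots,\rho_{j_n})\,dg=\sum_\lambda\Big(\frac N2\Big)^{n-2l(\lambda)}\frac{z_\lambda}{(2\pi)^n}\sum_{k=0}^n\binom nk\\
&\qquad\times\int_{[0,2\pi]^n}\Phi(w_1,\dots,w_k,w_{k+1}^{-1},\dots,w_n^{-1})\,\mon_\lambda(w_1,\dots,w_k)\,\mon_\lambda(w_{k+1},\dots,w_n)\,dt\\
&\qquad+O_{r,n,\Phi}\big(r^{2N}N^{2n}\big).
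\end{align*}
\end{cor}

\begin{proof}
If $u$ is holomorphic on the annulus and $w=r\exp(-\mathrm{i}t)$, the residue theorem gives
\[
\sum_{j=1}^Nu(\rho_j)=-\frac1{2\pi}\int_0^{2\pi}\big(u(w)D_g(w)+u(w^{-1})D_{g^{-1}}(w)\big)\,dt.
\]
Use this in each variable of $\Phi$, collect terms by symmetry, and integrate over $U(N)$ with Corollary~\ref{cor:completed}.
\end{proof}

The statement in \cite{thesis} is the case $\Phi=h(z_1)\cdots h(z_n)f(z_1,\dots,z_n)$, with $N^{3n+2}$ in place of $N^{2n}$.

\end{document}
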